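\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\As}[1]{\textup{\{\textbf{#1}\}}}
\newcommand{\IFC}{\textup{(\textbf{IFC})}}

\begin{document}

\begin{center}
{\Large\textsf{Infinite-dimensional stochastic differential equations:\\[2pt]
a short proof of the IFC condition}}
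\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{MSC 2020:} Primary 60K35; Secondary 60H10, 82C22

\noindent\textbf{Keywords:} interacting Brownian motions, IFC condition, path-by-path uniqueness

\begin{abstract}
The IFC condition is a key hypothesis in the Osada--Tanemura theory of strong solutions of infinite-dimensional stochastic differential equations. Kawamoto, Osada, and Tanemura gave a general sufficient condition for it. We give a short, self-contained proof of their theorem, under weaker hypotheses. The proof compares two paths only at the instant when they separate. A single inequality replaces the two Gronwall arguments of the original proof, and no Yamada--Watanabe theory for random environments is needed. Separately, we prove the IFC condition for non-constant diffusion coefficients on convex state spaces.
\end{abstract}

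\section{Introduction}\label{s:1}

A system of infinitely many identical Brownian particles interacting in $\R^d$ is modeled by the infinite-dimensional stochastic differential equation (ISDE)
\begin{align}\label{:11}
dX_t^i=\sigma(X_t^i,\fX_t^{i\diamondsuit})\,dB_t^i+b(X_t^i,\fX_t^{i\diamondsuit})\,dt,
\qquad \fX_t^{i\diamondsuit}=\sum_{j\ne i}\delta_{X_t^j}\qquad(i\in\N),
\end{align}
where the $B^i$ are independent Brownian motions. In the basic examples $\sigma$ is the identity and $b$ is a sum of pair forces.

Smooth short-range forces were treated by Lang \cite{lang} and Fritz \cite{fritz}. Osada \cite{o.isde} constructed weak solutions for long-range forces, including logarithmic interactions, and Tsai \cite{tsai} obtained strong solutions of Dyson's model. Osada and Tanemura \cite{ot} developed a general method for passing from a weak solution $(\bX,\bB)$ to a unique strong solution. It has since been used for Coulomb systems \cite{oo}.

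The method regards the particles $X^{m+1},X^{m+2},\ldots$ as a given random environment. What remains of \eqref{:11} is a finite-dimensional SDE for the first $m$ particles, and $\bX^m=(X^1,\ldots,X^m)$ solves it. The IFC condition says that, for every $m$, this solution is unique and is a non-anticipating function of the noise and the environment.

The main theorem of Kawamoto, Osada, and Tanemura \cite[Theorem 3.1]{kot} gives pathwise uniqueness for these SDEs when $\bX$ stays in certain tame sets on which the coefficients satisfy a Lipschitz-type bound. The IFC condition follows for constant $\sigma$ \cite[Theorem 3.2]{kot}. Their uniqueness proof tracks the exit times of both solutions from the tame sets and applies Gronwall's lemma twice, after H\"older's inequality in one case and after a martingale estimate in the other. For the IFC condition they invoke the extension of Yamada--Watanabe theory to random environments in \cite[Proposition 11.1]{ot}.

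Our aim is to prove both statements directly. To any two paths we attach the time integral $A_t$ of the difference quotients of the coefficients along them. The proof then consists of three observations.
\begin{enumerate}
\item Two solutions can separate only if $A$ jumps from $0$ to $\infty$ at the time of separation. This holds for arbitrary Borel coefficients.
\item Almost surely, no continuous path at all separates from $\bX^m$ in this way.
\item For constant $\sigma$, the first observation is deterministic. The noise and the environment up to time $T$ therefore leave exactly one possibility for $\bX^m$ on $[0,T]$, so its conditional law is a point mass.
\end{enumerate}
No estimate is propagated over a time interval, the second solution need not be tame, and no coupling of solutions is constructed.

These ingredients have well-known precedents. Integrated difference quotients serve as a clock in Veretennikov's uniqueness proof \cite{ver}; see also Champagnat and Jabin \cite{cj}. Uniqueness for a fixed noise path is the path-by-path uniqueness of Davie \cite{davie}, whose relation to adaptedness is discussed in \cite{bfgm} and \cite[Appendix B]{all}. Recognizing a strong solution by its degenerate conditional law goes back to Yamada and Watanabe \cite{yw}; see also Kurtz \cite{kurtz}. Our contribution is to combine these ideas at the separation time, in the setting of \cite{kot}. The criteria for checking the hypotheses in \cite[Theorem 3.3 and Sections 5, 6]{kot} are separate results, which we neither use nor reprove.

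Section \ref{s:2} fixes the notation. Section \ref{s:3} states the main theorems, and Section \ref{s:4} contains their complete proofs. Section \ref{s:5} is a supplement on non-constant $\sigma$, which answers the question in \cite[Remark 3.1]{kot} for convex state spaces.

\section{Preliminaries}\label{s:2}

\subsection{Configuration spaces and ISDEs}

Let $S\subset\R^d$ be closed, and let $\fS$ be the space of locally finite configurations $\fs=\sum_i\delta_{s_i}$ on $S$, with the vague topology. We write $\fu((x_i)_i)=\sum_i\delta_{x_i}$ and $W(E)=C([0,\infty);E)$. Matrices carry the Hilbert--Schmidt norm. The coefficients $\sigma$ and $b$ are Borel functions on $\{(x,\fs);\,\delta_x+\fs\in\fS_{\rm sde}\}$, where $\fS_{\rm sde}$ is a Borel set of infinite configurations.

We fix a weak solution $(\bX,\bB)$ of \eqref{:11} on $(\Omega,\cF,P,\{\cF_t\})$. Thus $\bB=(B^i)_{i\in\N}$ is an $\{\cF_t\}$-Brownian motion starting at $\mathbf 0$, and $\bX=(X^i)_{i\in\N}$ is a continuous adapted $S^\N$-valued process satisfying \eqref{:11}, with $\fu(\bX_t)\in\fS_{\rm sde}$ for all $t$. For all equations below, being a solution includes the a.s.\ local integrability in time of the drift and of the squared diffusion coefficient. We put $P_\bs=P(\,\cdot\,|\bX_0=\bs)$. An event of full $P$-measure has full $P_\bs$-measure for $P\circ\bX_0^{-1}$-a.e.\ $\bs$.

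\subsection{Finite-dimensional SDEs with random environments}\label{s:22}

A superscript $m$ denotes the first $m$ components. We set $\bX^{m*}=(X^i)_{i>m}$ and $\fX_t^{m*}=\fu(\bX_t^{m*})$. For $y\in S^m$, let
\[
\sigma^m(y,\fs)=\operatorname{diag}\Big(\sigma\big(y_i,\textstyle\sum_{j\ne i}\delta_{y_j}+\fs\big)\Big)_{i=1}^m,\qquad
b^m(y,\fs)=\Big(b\big(y_i,\textstyle\sum_{j\ne i}\delta_{y_j}+\fs\big)\Big)_{i=1}^m .
\]
The process $\bX^m$ solves
\begin{align}\label{:21}
\bY_t=\bY_0+\int_0^t\sigma^m(\bY_u,\fX_u^{m*})\,d\bB_u^m+\int_0^t b^m(\bY_u,\fX_u^{m*})\,du .
\end{align}
A weak solution of \eqref{:21} is a continuous adapted triple of solution, Brownian motion, and environment that satisfies this equation on some filtered space, with $\fu(\bY_t)+\fX_t^{m*}\in\fS_{\rm sde}$ for all $t$.

As a random path, the environment may be taken labeled, in $W(S^\N)$, or unlabeled, in $W(\fS)$. We write $\fe$ for such a path and $\fe_t\in\fS$ for its configuration at time $t$ (the empty one if local finiteness fails). We use only that $(t,\fe)\mapsto\fe_t$ is Borel.

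We extend $\sigma^m$ and $b^m$ to Borel functions on $S^m\times\fS$, keeping $\sigma^m$ constant if it is constant. In the constant case, \eqref{:21} makes sense for each noise path $w$ and each environment path $\fe$:
\begin{align}\label{:22}
y_t=y_0+\sigma^m w_t+\int_0^t b^m(y_u,\fe_u)\,du .
\end{align}
A solution of \eqref{:22} is a continuous $S^m$-valued path for which the integral converges absolutely and the equality holds.

Let $U=(\bB^m,\bX^{m*})$, and let $U^t$ be its restriction to $[0,t]$. Let $\mathcal C_t$ be the canonical filtration on the path space of $U$, augmented by the null sets of $P_\bs\circ U^{-1}$. The following is the condition of \cite{ot} and \cite[Section 2.4]{kot}.

\smallskip\noindent
\IFC\ For $P\circ\bX_0^{-1}$-a.e.\ $\bs$ and all $m$, there is a measurable, $\{\mathcal C_t\}$-adapted map $\mathbb F_\bs^m$ with values in $W(\R^{dm})$ such that every solution $(\bY,\bB^m,\bX^{m*})$ of \eqref{:21} on $(\Omega,\cF,P_\bs,\{\cF_t\})$ starting at $\bs^m$ satisfies $\bY=\mathbb F_\bs^m(U)$ a.s.

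\smallskip
To prove \IFC, it is enough to check two statements under $P_\bs$:
\begin{itemize}
\item[(a)] every such solution equals $\bX^m$ a.s.;
\item[(b)] for each $t>0$, $\bX_t^m=g_t(U^t)$ a.s.\ for some Borel function $g_t$.
\end{itemize}
Indeed, applying (b) at rational times gives a Borel map $\mathbb F_\bs^m$ with $\bX^m=\mathbb F_\bs^m(U)$ a.s. Its time-$t$ coordinate agrees almost everywhere with $g_t$, so it is $\mathcal C_t$-measurable.

We shall use the standard disintegration theorem \cite[Theorems 6.3, 6.4]{kal}. If $Y$ takes values in a Polish space and $V$ is any random element, there is a probability kernel $\nu$ such that, for all product-measurable sets $\Lambda$,
\begin{align}\label{:23}
P\big((V,Y)\in\Lambda\big)=E\big[\nu\big(V,\{y;\,(V,y)\in\Lambda\}\big)\big].
\end{align}

\section{Main theorems: A sufficient condition for IFC}\label{s:3}

We recall the tame sets of \cite[Section 3]{kot}. Fix natural numbers $a_q(R)$, strictly increasing in both $q\in\N$ and $R\in\N$. For $p,q,r\in\N$, let
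\begin{align*}
\mathcal K_q&=\{\fs\in\fS;\ \fs(\{|x|\le R\})\le 1+a_q(R+1)\text{ for all }R\in\N\},\\
S^m_{p,r}(\fs)&=\{x\in S^m;\ \max_j|x_j|<r,\ \inf_{j\ne k}|x_j-x_k|>2^{-p},\ \inf_{j,i}|x_j-s_i|>2^{-p}\}.
\end{align*}
For $\nn=(p,q,r)$, let
\[
\fH_\nn^\circ=\{(x,\fs);\ x\in S^m_{p,r}(\fs),\ \fs\in\mathcal K_q,\ \fu(x)+\fs\text{ is infinite and has no multiple points}\}.
\]
We define $\fH_\nn$ in the same way, with non-strict inequalities in $S^m_{p,r}(\fs)$. These sets increase in each of $p,q,r$. We write $(x,\fs)\sim_\nn(y,\fs)$ if both points belong to $\fH_\nn^\circ$ and $x,y$ lie in one connected component of $S^m_{p,r}(\fs)$. Let
\[
\varsigma_\nn=\inf\{t>0;\ (\bX_t^m,\fX_t^{m*})\notin\fH_\nn^\circ\}.
\]
For a given $m$, we consider the following conditions.

\smallskip\noindent
\As{B1} $\sup_\nn\varsigma_\nn=\infty$ a.s.

\smallskip\noindent
\As{B2} $\fu(x)+\fs\in\fS_{\rm sde}$ for all $(x,\fs)\in\bigcup_\nn\fH_\nn$. For each $\nn$ and $T\in\N$ there is a function $F_{\nn,T}\ge0$ on $S^m\times\fS$ such that, almost surely,
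\[
|f(x,\fX_t^{m*})-f(y,\fX_t^{m*})|\le|x-y|\,F_{\nn,T}(x,\fX_t^{m*})\qquad(f=\sigma^m,\,b^m)
\]
whenever $t\le T$ and $(x,\fX_t^{m*})\sim_\nn(y,\fX_t^{m*})$.

\smallskip\noindent
\As{B3} $\sigma^m$ is constant, and for each $\nn$ and $T\in\N$,
\[
\int_0^T(1_{\fH_\nn^\circ}F_{\nn,T})(\bX_t^m,\fX_t^{m*})\,dt<\infty\quad\text{a.s.}
\]

\noindent
\As{B4} $F_{\nn,T}$ is bounded on $\fH_\nn$ for each $\nn$ and $T\in\N$.

\begin{theorem}\label{l:31}
Let $(\bZ,\hat\bB^m,\hat\fX^{m*})$ and $(\hat\bZ,\hat\bB^m,\hat\fX^{m*})$ be weak solutions of \eqref{:21} on a probability space $(\Omega',\cF',P')$, relative to filtrations $\{\cF_t'\}$ and $\{\cF_t''\}$ respectively. Suppose that $\bZ_0=\hat\bZ_0$ and
\begin{align}\label{:31}
(\bZ,\hat\fX^{m*})\overset{\rm law}{=}(\bX^m,\fX^{m*}).
\end{align}
Assume \As{B1} and \As{B2}. Assume also either \As{B3}, or \As{B4} together with $\{\cF_t'\}=\{\cF_t''\}$. Then $P'(\bZ=\hat\bZ)=1$.
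\end{theorem}

\begin{theorem}\label{l:32}
If \As{B1}, \As{B2}, and \As{B3} hold for every $m$, then $(\bX,\bB)$ satisfies \IFC. Moreover, almost surely and for all $m$ and $T$, the path $\bX^m$ is the only solution of \eqref{:22} on $[0,T]$ with $y_0=\bX_0^m$, $w=\bB^m$, and $\fe=\fX^{m*}$.
\end{theorem}

\begin{remark}
These theorems contain \cite[Theorems 3.1 and 3.2]{kot}. There, \As{B3} requires the integral to have finite expectation with $F_{\nn,T}$ raised to some power greater than $1$. (The first argument is printed there as $\bX_t^{m*}$, a misprint for $\bX_t^m$.) Also, the identity in law is imposed there on both solutions, jointly with the Brownian motion. Since \As{B1}--\As{B4} pass to $P_\bs$ for a.e.\ $\bs$, the law on the right of \eqref{:31} may be taken under $P$ or under such a $P_\bs$.
\end{remark}

\section{Proofs of Theorem \ref{l:31} and Theorem \ref{l:32}}\label{s:4}

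Fix $m$. For $T>0$, paths $x,y\in C([0,T];S^m)$, and an environment $\fe$, set
\[
\ell_t=\frac{|b^m(x_t,\fe_t)-b^m(y_t,\fe_t)|}{|x_t-y_t|}
+\frac{|\sigma^m(x_t,\fe_t)-\sigma^m(y_t,\fe_t)|^2}{|x_t-y_t|^2},
\qquad A_t=\int_0^t\ell_u\,du,
\]
with $0/0=0$. Let $\tau=T\wedge\inf\{t;\,x_t\ne y_t\}$ be the separation time. The function $A$ takes values in $[0,\infty]$, is non-decreasing and left-continuous, and vanishes on $[0,\tau]$. Define
\[
\cN_T=\{(x,y,\fe);\ x_0=y_0,\ \tau<T,\ A_t=\infty\text{ for all }t\in(\tau,T]\}.
\]
This set is Borel, because it suffices to test rational $t$.

\begin{lemma}\label{l:41}
\textup{(1)} Let $x$ and $y$ be weak solutions of \eqref{:21} with the same filtration, Brownian motion $w$, environment $\fe$, and initial point. Then, almost surely, either $x=y$ on $[0,T]$ or $(x,y,\fe)\in\cN_T$.

\noindent\textup{(2)} If $\sigma^m$ is constant, the same alternative holds for any two solutions of \eqref{:22} on $[0,T]$ with the same $w$, $\fe$, and initial point.
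\end{lemma}

\begin{proof}
(1) Write $D=x-y=M+V$, where $M$ is the difference of the stochastic integrals and $V$ is the difference of the drift integrals. With $\langle M\rangle$ the sum of the quadratic variations of the components, the definition of $\ell$ gives
\[
\langle M\rangle_t\le\int_0^t|D_u|^2\ell_u\,du,\qquad |V_t|\le\int_0^t|D_u|\,\ell_u\,du .
\]
Let $\rho=T\wedge\inf\{t;\,A_t+|D_t|>1/9\}$, which is a stopping time of the right-continuous version of the filtration. Let $D^*=\max_{t\le\rho}|D_t|$. Left-continuity gives $A_\rho\le1/9$ and $D^*\le1/9$. By Doob's inequality,
\begin{align}\label{:41}
\|D^*\|_{L^2}\le2\|D^*A_\rho^{1/2}\|_{L^2}+\|D^*A_\rho\|_{L^2}\le\tfrac79\|D^*\|_{L^2}.
\end{align}
Hence $D^*=0$, and so $\rho\le\tau$ a.s.

If $A_t<\infty$ for some $t\in(\tau,T]$, then $A+|D|$ is continuous on $[0,t]$ and vanishes on $[0,\tau]$. This forces $\rho>\tau$, so it happens with probability zero.

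(2) Here $M=0$, and the same argument applies on a one-point probability space.
\end{proof}

The only property of the tame sets that we need is the following. Let $\nn=(p,q,r)$ and $\nn'=(p+1,q,r+1)$. If $(z,\fs)\in\fH_\nn^\circ$, and $\Gamma\subset S^m$ is a connected set of diameter less than $2^{-p-2}$ containing $z$, then
\begin{align}\label{:42}
(z,\fs)\sim_{\nn'}(z',\fs)\quad\text{for all }z'\in\Gamma .
\end{align}
Indeed, the triangle inequality gives $\Gamma\subset S^m_{p+1,r+1}(\fs)$, and the remaining requirements in $\fH_{\nn'}^\circ$ are inherited from $(z,\fs)$.

\begin{lemma}\label{l:42}
Assume \As{B1}, \As{B2}, and either \As{B3} or \As{B4}. There is an event $\Omega_0$ of probability one on which, for every $T>0$, no $y\in C([0,T];S^m)$ satisfies $(\bX^m,y,\fX^{m*})\in\cN_T$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be an event of probability one on which the countably many almost sure statements in the hypotheses hold. Fix a point of $\Omega_0$, and write $x=\bX^m$ and $\fe=\fX^{m*}$. By \As{B1}, there is $\nn=(p,q,r)$ such that $(x_t,\fe_t)\in\fH_\nn^\circ$ for $0<t\le T$.

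Suppose that $y_0=x_0$ and $\tau<T$. For small $h>0$, the set
\[
\Gamma=x([\tau,\tau+h])\cup y([\tau,\tau+h])
\]
has diameter less than $2^{-p-2}$. It is connected because $x_\tau=y_\tau$. Thus \eqref{:42} gives $(x_t,\fe_t)\sim_{\nn'}(y_t,\fe_t)$ for $\tau<t\le\tau+h$.

Put $F_t=F_{\nn',\lceil T\rceil}(x_t,\fe_t)$. On this time interval, \As{B2} yields $\ell_t\le F_t$ under \As{B3}, and $\ell_t\le F_t+F_t^2$ under \As{B4}. In either case $A_{\tau+h}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{l:31}]
Fix $T$. Apply Lemma \ref{l:41}\,(2) to each sample point under \As{B3}, and Lemma \ref{l:41}\,(1) under \As{B4}. We obtain
\[
P'(\bZ|_{[0,T]}\ne\hat\bZ|_{[0,T]})\le P'\big((\bZ,\hat\bZ,\hat\fX^{m*})\in\cN_T\big).
\]
Let $\nu$ be the conditional law of $\hat\bZ|_{[0,T]}$ given $(\bZ,\hat\fX^{m*})$. By \eqref{:23} and \eqref{:31}, the right-hand side equals
\[
E\Big[\nu\big((\bX^m,\fX^{m*}),\{y;\,(\bX^m,y,\fX^{m*})\in\cN_T\}\big)\Big].
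\]
The set in braces is a.s.\ empty by Lemma \ref{l:42}. Since $T$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{l:32}]
After removing a null set from $\Omega_0$, we may assume that $\bX^m$ solves \eqref{:22} there, with $w=\bB^m$ and $\fe=\fX^{m*}$. By Lemma \ref{l:41}\,(2) and Lemma \ref{l:42}, it is the only solution with its initial point on any interval $[0,T]$. This is the second assertion.

Fix $\bs$ with $P_\bs(\Omega_0\cap\{\bX_0=\bs\})=1$, which holds for a.e.\ $\bs$. Statement (a) of Section \ref{s:22} is immediate.

For (b), let $\Lambda(u)$ be the set of solutions of \eqref{:22} on $[0,T]$ that start at $\bs^m$ and have noise and environment $u$. The set $\{(u,y);\,y\in\Lambda(u)\}$ is Borel. Let $\nu$ be the conditional law of $\bX^m|_{[0,T]}$ given $U^T$ under $P_\bs$. By \eqref{:23}, $\nu(U^T,\Lambda(U^T))=1$ a.s. But $\Lambda(U^T)$ a.s.\ consists of the single path $\bX^m|_{[0,T]}$. Therefore
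\[
\bX_T^m=\int y_T\,\nu(U^T,dy)\quad P_\bs\text{-a.s.},
\]
which is (b).
\end{proof}

\section{A sufficient condition for IFC in the case of non-constant $\sigma$}\label{s:5}

In \cite[Remark 3.1]{kot} it is suggested that Theorem \ref{l:32} remains true with \As{B4} in place of \As{B3}. We confirm this for convex $S$, such as $\R^d$ and $[0,\infty)$. Statement (b) is now obtained from Euler approximations, a classical route to strong solutions \cite{gk}. This section is not needed for the main theorems.

\begin{theorem}\label{l:51}
Let $S$ be convex. If \As{B1}, \As{B2}, and \As{B4} hold for every $m$, then $(\bX,\bB)$ satisfies \IFC.
\end{theorem}

\begin{proof}
Fix $m$ and a typical $\bs$, and work under $P_\bs$ with the usual augmentation of $\{\cF_t\}$. Statement (a) follows from Lemma \ref{l:41}\,(1) and Lemma \ref{l:42}.

To prove (b), write $x=\bX^m$, $\fe=\fX^{m*}$, and $[u]=\lfloor ku\rfloor/k$ for $k\in\N$. Let $\pi$ be the nearest-point projection onto $S^m$, and let $\theta_k$ be the nearest-point projection onto the ball of radius $k$ in the space of vectors or matrices. Both maps are $1$-Lipschitz. Define recursively
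\[
y_t^k=\bs^m+\int_0^t\theta_k\sigma^m(\pi y^k_{[u]},\fe_u)\,d\bB_u^m+\int_0^t\theta_kb^m(\pi y^k_{[u]},\fe_u)\,du .
\]
Each $y_t^k$ is a.s.\ a Borel function of $U^t$. It therefore suffices to show that $y^k\to x$ in probability, uniformly on $[0,T]$, for each $T\in\N$.

Fix $\nn=(p,q,r)$ and $N\in\N$, and define the stopping times
\begin{align*}
\rho&=T\wedge\varsigma_\nn\wedge\inf\Big\{t;\ \int_0^t(|\sigma^m|^2+|b^m|)(x_u,\fe_u)\,du\ge N\Big\},\\
\rho_k&=\rho\wedge\inf\{t;\ |y^k_{[t]}-x_t|\ge2^{-p-2}\}.
\end{align*}
For $0<u<\rho_k$, apply \eqref{:42} to the segment from $x_u$ to $\pi y^k_{[u]}$. With $c=\sup_{\fH_{\nn'}}F_{\nn',T}$, condition \As{B2} gives, for $f=\sigma^m,b^m$,
\[
|\theta_kf(\pi y^k_{[u]},\fe_u)-f(x_u,\fe_u)|\le c|y^k_{[u]}-x_{[u]}|+\eta_k^f(u),
\]
where $\eta_k^f(u)=c|x_u-x_{[u]}|+(|f(x_u,\fe_u)|-k)^+$.

Since $x$ is bounded on $[0,\rho]$, the function $G_k(t)=E_\bs[\sup_{u\le t\wedge\rho_k}|y_u^k-x_u|^2]$ is finite. By Doob's inequality, for $t\le T$ and a constant $C$ independent of $k$,
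\[
G_k(t)\le C\int_0^tG_k(u)\,du+C\,E_\bs\Big[\int_0^\rho\eta_k^{\sigma^m}(u)^2\,du+\Big(\int_0^\rho\eta_k^{b^m}(u)\,du\Big)^2\Big].
\]
The last term tends to zero by dominated convergence. Hence $G_k(T)\to0$ by Gronwall's lemma.

On $\{\rho_k<\rho\}$, right-continuity of $t\mapsto y^k_{[t]}$ gives
\[
2^{-p-2}\le\sup_{u\le\rho_k}|y_u^k-x_u|+\sup_{u\le T}|x_u-x_{[u]}|,
\]
so $P_\bs(\rho_k<\rho)\to0$. Finally, by \As{B1}, $P_\bs(\rho<T)$ can be made arbitrarily small by the choice of $\nn$ and $N$. This proves the convergence, and hence (b).
\end{proof}

\end{document}
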